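\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\hn}{\hat{n}}
\newcommand{\bu}{\bar{u}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{The 2D Euler-$\alpha$ to Euler limit with Dirichlet conditions:\\ a short proof by a Rellich identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lopes Filho, Nussenzveig Lopes, Titi and Zang proved that, in a smooth bounded planar domain, no-slip solutions of the Euler-$\alpha$ system converge to the solution of the Euler equations, in $L^2$ and uniformly in time, as $\alpha\to0$. We give a short proof of their theorem under its original hypotheses. The proof uses no boundary layer corrector, no elliptic regularity and no interpolation inequality. Their place is taken by one identity of Rellich type, applied twice: with the Euler velocity as multiplier it bounds the nonlinear term, and with the normal vector as multiplier it bounds the vorticity on the boundary.
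\end{abstract}

\section{Introduction}

Throughout this article $\Omega$ is a bounded, simply connected planar domain with smooth boundary and outward unit normal $\hn$, and $T>0$ is fixed. For $\alpha>0$, the Euler-$\alpha$ system with the no-slip condition reads
\begin{equation}\label{alphaeuler}
\left\{\begin{array}{ll}
\p_t v^\alpha+u^\alpha\cdot\nabla v^\alpha+\sum_{j=1}^2 v_j^\alpha\nabla u_j^\alpha=-\nabla p^\alpha & \mbox{in } \Omega\times(0,T),\\[2mm]
v^\alpha=u^\alpha-\alpha^2\Delta u^\alpha,\quad \dv u^\alpha=0 & \mbox{in } \Omega\times[0,T],\\[2mm]
u^\alpha=0 & \mbox{on } \p\Omega\times[0,T],\\[2mm]
u^\alpha(\cdot,0)=u_0^\alpha & \mbox{in } \Omega.
\end{array}\right.
\end{equation}
If $u_0^\alpha\in (H^3(\Omega))^2$ is divergence free and vanishes on $\p\Omega$, then \eqref{alphaeuler} has a unique distributional solution $u^\alpha\in C([0,T];(H^3(\Omega))^2)$; see \cite{MRS,S} and \cite[Theorem 1]{LNTZ}.

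The expected limit as $\alpha\to0$ is the Euler system
\begin{equation}\label{euler}
\left\{\begin{array}{ll}
\p_t\bu+\bu\cdot\nabla\bu=-\nabla\bar p,\quad \dv\bu=0 & \mbox{in } \Omega\times(0,T),\\[2mm]
\bu\cdot\hn=0 & \mbox{on } \p\Omega\times[0,T],\\[2mm]
\bu(\cdot,0)=u_0 & \mbox{in } \Omega.
\end{array}\right.
\end{equation}
If $u_0\in(H^3(\Omega))^2$ is divergence free and tangent to $\p\Omega$, then \eqref{euler} has a unique solution
\begin{equation}\label{eulerreg}
\bu\in C([0,T];(H^3(\Omega))^2)\cap C^1([0,T];(H^2(\Omega))^2),
\end{equation}
see \cite{KL}. These two existence results only supply the solutions to be compared. We take no estimate from their proofs.

Following \cite{LNTZ}, divergence-free fields $u_0^\alpha\in(H^3(\Omega))^2$ are said to form a \emph{suitable family of approximations} to $u_0$ if, as $\alpha\to0$,
\begin{equation}\label{suitable}
\begin{array}{llll}
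(\mathrm{i}) & u_0^\alpha=0 \mbox{ on } \p\Omega, \qquad& (\mathrm{ii}) & \|u_0^\alpha-u_0\|_{L^2}\to0,\\[1mm]
(\mathrm{iii}) & \alpha\|\nabla u_0^\alpha\|_{L^2}\to0, & (\mathrm{iv}) & \|u_0^\alpha\|_{H^3}=\mathcal{O}(\alpha^{-3}).
\end{array}
\end{equation}
The main theorem of \cite{LNTZ} states that, for such data, $u^\alpha\to\bu$ in $C([0,T];(L^2(\Omega))^2)$, although the two boundary conditions do not match. Our purpose is to give a simpler proof of this theorem, which is Theorem \ref{main} below.

The original proof adapts Kato's argument \cite{K} for the vanishing viscosity limit. A corrector, supported in a layer of width $\delta$, is subtracted from $\bu$ so that integration by parts produces no boundary terms. The errors it creates are controlled by an $H^3$ bound on $u^\alpha$, which comes from regularity theory for the Stokes system, together with interpolation and a suitable choice of $\delta$. We leave $\bu$ as it is and keep the boundary terms. The nonlinear one vanishes because $\bu$ is tangent to $\p\Omega$. The linear ones involve only the boundary values of $\alpha^2\curl u^\alpha$, and these are $\mathcal{O}(\alpha^{1/2})$ in $L^2(\p\Omega)$. Both facts follow from Lemma \ref{rellich}, which is an integration by parts.

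Several other works treat this limit. For flow in the whole space, see \cite{LT}. The corrector method was extended to second-grade fluids in \cite{LNTZ2} and to exterior domains in \cite{YZ}; a stochastic version of the limit appears in \cite{Lu}. Busuioc and Iftimie \cite{BI} use compactness and the analyticity of the Stokes semigroup to reach Euler solutions with vorticity in $L^p$, and vortex sheets in the half-plane are treated in \cite{BILN}. Those two papers require the initial potential vorticity $\curl v^\alpha(0)$ to be bounded uniformly in $\alpha$, in $L^p$ or as a measure, which \eqref{suitable} does not provide. The preprint \cite{Z} proposes a direct energy argument in three dimensions, under the much stronger assumption that the Leray projection of $v^\alpha(0)$ converges in $H^{5/2}$.

From \cite{LNTZ} we retain the quantity to be estimated, the use of the two conservation laws, and the observation that the nonlinear term is bounded by $\alpha^2\|\nabla u^\alpha\|_{L^2}^2$, up to lower order terms. Identities such as the one in Lemma \ref{rellich} go back to Rellich \cite{R}, and their biharmonic form is classical \cite{PS}. Using a normal multiplier to bound a boundary trace is the ``hidden regularity'' argument of control theory \cite{Li}. For the Navier--Stokes equations, the inviscid limit is known to be governed by the boundary vorticity paired with $\bu$ \cite{BT,Ke}. Our contribution is to observe that, for the Euler-$\alpha$ system, the Rellich identity and the conservation laws bound this boundary vorticity directly, and that the theorem needs nothing more.

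The article has four further sections. Section 2 fixes notation and proves the Rellich identity. Section 3 derives the conservation laws. The convergence theorem is stated and proved in section 4. In section 5 we show that condition (iv) can be weakened, and we comment on the scope of the method.

\section{Notations and preliminaries}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_m$ for the norm of $H^m(\Omega)$. We set
\begin{align*}
H&=\{u\in (L^2(\Omega))^2:\ \dv u=0 \mbox{ in } \Omega,\ u\cdot\hn=0 \mbox{ on } \p\Omega\},\\
V&=\{u\in (H^1_0(\Omega))^2:\ \dv u=0 \mbox{ in } \Omega\}.
\end{align*}
The orthogonal projection of $(L^2(\Omega))^2$ onto $H$ is denoted by $P$. Recall that $H$ is orthogonal to gradients and is the $L^2$ closure of the divergence-free fields in $(C_c^\infty(\Omega))^2$, see \cite[Chapter I, Theorem 1.4]{Te}. The letter $K$ stands for constants independent of $\alpha$ and $t$.

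For $a=(a_1,a_2)$ let $a^\perp=(-a_2,a_1)$, and let $\curl a=\p_1a_2-\p_2a_1$. We will use the standard identities
\begin{gather}
a\cdot\nabla b+\sum_j b_j\nabla a_j=(\curl b)\,a^\perp+\nabla(a\cdot b),\label{lamb}\\
(a\cdot\nabla b,c)=-(a\cdot\nabla c,b)\qquad\mbox{if } a\in H,\label{skew}
\end{gather}
for $a,b,c\in(H^1(\Omega))^2$. If $\dv u=0$ and $\omega=\curl u$, then
\begin{equation}\label{lap}
\Delta u=\nabla^\perp\omega,\qquad \Delta u^\perp=-\nabla\omega.
\end{equation}

\begin{Lemma}\label{rellich}
Let $u\in(H^3(\Omega))^2\cap V$ and $\omega=\curl u$. For every $h\in(H^3(\Omega))^2$,
\begin{equation}\label{rel}
\left|(\Delta\omega,\,h\cdot u^\perp)-\frac12\int_{\p\Omega}\omega^2\,h\cdot\hn\dif S\right|\le K\|h\|_3\|\nabla u\|^2,
\end{equation}
where $K$ depends only on $\Omega$.
\end{Lemma}

\begin{proof}
On $\p\Omega$ we have $u=0$, so that $\p_ju=\hn_j\,\p_{\hn}u$. Hence $\hn\cdot\p_{\hn}u=\dv u=0$ and $\hn^\perp\cdot\p_{\hn}u=\omega$, that is, $\p_{\hn}u=\omega\,\hn^\perp$. By this and \eqref{lap}, the function $\theta=h\cdot u^\perp\in H^3(\Omega)$ satisfies
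\begin{gather*}
\theta=0\quad\mbox{and}\quad\p_{\hn}\theta=-\omega\,h\cdot\hn\quad\mbox{on }\p\Omega,\\
\Delta\theta=-h\cdot\nabla\omega+2\nabla h:\nabla u^\perp+\Delta h\cdot u^\perp\quad\mbox{in }\Omega.
\end{gather*}
Green's formula gives $(\Delta\omega,\theta)=\int_{\p\Omega}\omega^2\,h\cdot\hn\dif S+(\omega,\Delta\theta)$. Integrating $\omega\,h\cdot\nabla\omega=\frac12h\cdot\nabla(\omega^2)$ by parts, we obtain the identity
\[
(\Delta\omega,\theta)-\frac12\int_{\p\Omega}\omega^2\,h\cdot\hn\dif S=\Big(\omega,\ \tfrac12\,\omega\dv h+2\nabla h:\nabla u^\perp+\Delta h\cdot u^\perp\Big).
\]
Now \eqref{rel} follows from H\"older's inequality and the Sobolev inequalities $\|\nabla h\|_{L^\infty}+\|\Delta h\|_{L^4}\le K\|h\|_3$ and $\|u\|_{L^4}\le K\|\nabla u\|$.
\end{proof}

\section{Conservation laws of the Euler-$\alpha$ equations}

The facts in this section are well known, and we prove them to keep the argument self-contained. Let $u=u^\alpha\in C([0,T];(H^3(\Omega))^2\cap V)$ solve \eqref{alphaeuler}. We drop the superscript $\alpha$, except on initial data, and write
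\[
v=u-\alpha^2\Delta u,\qquad\omega=\curl u,\qquad q=\curl v=\omega-\alpha^2\Delta\omega,\qquad q_0^\alpha=q(0).
\]
By \eqref{lamb}, the momentum equation says that $\p_tv+q\,u^\perp$ is a gradient. Since $q\,u^\perp$ is continuous in time with values in $L^2$, this means that
\begin{equation}\label{rot}
Pv\in C^1([0,T];H),\qquad \p_tPv=-P(q\,u^\perp).
\end{equation}

\begin{Lemma}\label{cons}
The quantities $(v,u)=\|u\|^2+\alpha^2\|\nabla u\|^2$ and $\|q\|$ are constant on $[0,T]$.
\end{Lemma}

\begin{proof}
Integration by parts gives $(v(t),u(s))=(v(s),u(t))$, and therefore
\[
(v(t),u(t))-(v(s),u(s))=\big(Pv(t)-Pv(s),\,u(t)+u(s)\big).
\]
Dividing by $t-s$ and letting $s\to t$, we find $\frac{\mathrm{d}}{\mathrm{d}t}(v,u)=-2(q\,u^\perp,u)=0$.

The curl of \eqref{rot} is $\p_tq+\dv(qu)=0$. The field $u\in C([0,T];C^1(\overline\Omega))$ is divergence free and vanishes on $\p\Omega$, so its flow $X_t$ consists of area-preserving $C^1$ diffeomorphisms of $\Omega$. Testing the equation for $q$ with $\zeta\circ X_t^{-1}$, for $\zeta\in C_c^\infty(\Omega)$, gives $q(t)\circ X_t=q_0^\alpha$. Hence $\|q(t)\|=\|q_0^\alpha\|$.
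\end{proof}

For a suitable family of approximations, $\|q_0^\alpha\|\le K\|\nabla u_0^\alpha\|+K\alpha^2\|u_0^\alpha\|_3\le K/\alpha$. Thus, for all small $\alpha\le1$ and all $t\in[0,T]$,
\begin{equation}\label{apriori}
\|u\|+\alpha\|\nabla u\|\le K,\qquad \|q\|\le\frac{K}{\alpha}.
\end{equation}

\section{Convergence as $\alpha\to0$}

The following statement is Theorem 2 of \cite{LNTZ}. We include the error bound \eqref{rate}, which can also be extracted from the proof given there.

\begin{Theorem}\label{main}
Let $u_0\in(H^3(\Omega))^2\cap H$ and let $\{u_0^\alpha\}$ satisfy \eqref{suitable}. Let $u^\alpha$ and $\bu$ be the corresponding solutions of \eqref{alphaeuler} and \eqref{euler}, and set
\[
E(t)=\|u^\alpha(t)-\bu(t)\|^2+\alpha^2\|\nabla u^\alpha(t)\|^2.
\]
Then, for all small $\alpha$,
\begin{equation}\label{rate}
\sup_{t\in[0,T]}E(t)\le K\big(E(0)+\alpha^{1/2}\big).
\end{equation}
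In particular,
\begin{equation}\label{limit}
\lim_{\alpha\to0}\sup_{t\in[0,T]}\|u^\alpha(t)-\bu(t)\|=0\quad\mbox{and}\quad\lim_{\alpha\to0}\sup_{t\in[0,T]}\alpha\|\nabla u^\alpha(t)\|=0.
\end{equation}
\end{Theorem}

The second limit implies the one stated in \cite{LNTZ}, which has $\alpha^2$ in place of $\alpha$.

We first show that $v-u=-\alpha^2\Delta u$ is small when tested against fields that need not vanish on $\p\Omega$. This is the step that replaces the corrector.

\begin{Lemma}\label{wall}
Assume \eqref{apriori}. Then, for all $t\in[0,T]$ and all $\phi\in(H^1(\Omega))^2$,
\begin{equation}\label{weak}
\alpha^2|(\Delta u,\phi)|\le K\alpha^{1/2}\|\phi\|_1.
\end{equation}
\end{Lemma}

\begin{proof}
Fix a smooth vector field $N$ on $\overline\Omega$ with $N=\hn$ on $\p\Omega$. Lemma \ref{rellich} with $h=N$, the relation $\alpha^2\Delta\omega=\omega-q$ and \eqref{apriori} give
\begin{equation}\label{trace}
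\alpha^4\int_{\p\Omega}\omega^2\dif S\le2\alpha^2(\omega-q,\,N\cdot u^\perp)+K\alpha^4\|\nabla u\|^2\le K\alpha.
\end{equation}
By \eqref{lap},
\[
\alpha^2(\Delta u,\phi)=-\alpha^2(\omega,\curl\phi)+\alpha^2\int_{\p\Omega}\omega\,\phi\cdot\hn^\perp\dif S.
\]
The first term is bounded by $K\alpha\|\phi\|_1$, by \eqref{apriori}. The second is bounded by $K\alpha^{1/2}\|\phi\|_1$, by \eqref{trace} and the trace inequality $\|\phi\|_{L^2(\p\Omega)}\le K\|\phi\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $W=u-\bu$ and
\[
F=(v,u)-2(v,\bu)+\|\bu\|^2=E+2\alpha^2(\Delta u,\bu).
\]
By Lemma \ref{wall} and \eqref{eulerreg},
\begin{equation}\label{EF}
|F-E|\le K\alpha^{1/2}\quad\mbox{on }[0,T].
\end{equation}
The term $(v,u)$ is constant by Lemma \ref{cons}, and $\|\bu\|^2$ is constant by \eqref{euler} and \eqref{skew}. As $\bu\in C^1([0,T];H)$, we may differentiate $(v,\bu)=(Pv,\bu)$ by means of \eqref{rot}:
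\begin{align*}
\frac12F'&=(q\,u^\perp,\bu)-(v,\p_t\bu)\\
&=\Big[(\omega\,u^\perp,\bu)-(u,\p_t\bu)\Big]-\alpha^2(\Delta\omega,\,\bu\cdot u^\perp)+\alpha^2(\Delta u,\p_t\bu)\\
&=:I_1+I_2+I_3.
\end{align*}

By \eqref{lamb} and \eqref{skew} we have $(\omega\,u^\perp,\bu)=(u\cdot\nabla u,\bu)=-(u\cdot\nabla\bu,u)$, and by \eqref{euler} we have $-(u,\p_t\bu)=(\bu\cdot\nabla\bu,u)$. Since $(W\cdot\nabla\bu,\bu)=0$,
\[
I_1=-(W\cdot\nabla\bu,u)=-(W\cdot\nabla\bu,W)\le K\|W\|^2.
\]
For $I_2$ we use Lemma \ref{rellich} with $h=\bu$, where the boundary integral vanishes because $\bu\cdot\hn=0$. For $I_3$ we use Lemma \ref{wall} with $\phi=\p_t\bu$. In view of \eqref{eulerreg}, this gives
\[
I_2\le K\alpha^2\|\nabla u\|^2,\qquad I_3\le K\alpha^{1/2}.
\]

Hence $F'\le KE+K\alpha^{1/2}$. Integrating in time and using \eqref{EF}, we get
\[
E(t)\le E(0)+K\alpha^{1/2}+K\int_0^tE(s)\dif s,
\]
and Gronwall's lemma yields \eqref{rate}. Finally, $E(0)\to0$ by (ii) and (iii) of \eqref{suitable}, which proves \eqref{limit}.
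\end{proof}

\section{Comments and conclusions}

Condition (iv) entered the proof only through the bound for $q$ in \eqref{trace}. Keeping track of $q$ there gives a more general statement.

\begin{Proposition}\label{general}
Theorem \ref{main} remains true without condition {\rm(iv)} if \eqref{rate} and \eqref{limit} are replaced by
\[
\sup_{t\in[0,T]}E(t)\le K\Big(E(0)+\alpha\,(1+\|q_0^\alpha\|)^{1/2}\Big).
\]
In particular, \eqref{limit} holds when {\rm(iv)} is weakened to $\|u_0^\alpha\|_3=o(\alpha^{-4})$.
\end{Proposition}

\begin{proof}
The first bound in \eqref{apriori} does not use (iv). By \eqref{lamb} and integration by parts,
\[
(\omega,N\cdot u^\perp)=-(u\cdot\nabla N,u)+\tfrac12(|u|^2,\dv N)\le K.
\]
Since $\|q\|=\|q_0^\alpha\|$, the middle expression in \eqref{trace} is at most $K\alpha^2(1+\|q_0^\alpha\|)$. Thus Lemma \ref{wall} holds with $\alpha(1+\|q_0^\alpha\|)^{1/2}$ in place of $\alpha^{1/2}$, and so does the proof of \eqref{rate}. If $\|u_0^\alpha\|_3=o(\alpha^{-4})$, then $\|q_0^\alpha\|=o(\alpha^{-2})$ and the bound tends to zero.
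\end{proof}

No stream function was introduced, and the simple connectivity of $\Omega$ was never used. The proof therefore applies in any smooth bounded planar domain, to solutions with the regularity described in the introduction.

The argument also points to a reason for the contrast with the vanishing viscosity limit. There, convergence is equivalent to the vanishing of $\nu\int_0^T\!\int_{\p\Omega}\omega\,\bu\cdot\hn^\perp\dif S\dif t$, see \cite{BT,Ke}. Lemma \ref{rellich} bounds the boundary vorticity of a no-slip field once $\Delta\omega$ is under control. For the Euler-$\alpha$ system this control comes from the transport of $q=\omega-\alpha^2\Delta\omega$, a conservation law that has no counterpart for the Navier--Stokes equations.

Two questions are left open by this approach. One is whether (iv) can be dropped altogether. The other is the three-dimensional case for data as in \eqref{suitable}, where vortex stretching destroys the conservation of $\|q\|$.

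\end{document}
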